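\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\def\qed{\quad$\Box$\medskip}
\def\R{\mathbb{R}}\def\E{\mathbf{E}}\def\P{\mathbf{P}}

\begin{document}

\noindent{\Large\bf Classification of 1-Stable 1-Self-similar Processes}

\medskip
\noindent{\Large\bf with Stationary Increments}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:} We determine all real $1$-stable processes that have stationary increments and are self-similar with exponent $1$. This completes the description of stable processes with the largest possible exponent. The symmetric processes correspond bijectively to scale invariant Palm measures on the line. Each indecomposable one has a dimension in $[0,1]$. The Cauchy process and the random straight line are the two endpoints, and every intermediate value occurs. Without symmetry, a process is determined by a drift and two such Palm measures, subject only to the condition that their total codimensions agree. We also characterize the processes with continuous paths and recover the codimension from the variation of the paths.

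\bigskip

\section{Introduction}

Let $X=\{X_t:t\in\R\}$ be a real stochastic process with $X_0=0$ and let $H>0$. We call $X$ an {\it $H$-sssi process} if it is self-similar with exponent $H$ and has stationary increments:
\begin{equation}\label{1.1}
\{X_{rt+s}-X_s:t\in\R\}\stackrel{d}{=}\{r^HX_t:t\in\R\},\quad r>0,\ s\in\R.
\end{equation}
Equality in law always refers to finite-dimensional distributions. A process with stationary increments on $[0,\infty)$ extends uniquely in law to $\R$, so two-sided time is no restriction. We call $X$ {\it $\alpha$-stable} if all its finite-dimensional distributions are $\alpha$-stable, possibly degenerate and not necessarily strictly stable.

A non-degenerate $\alpha$-stable $H$-sssi process satisfies
\begin{equation}\label{1.2}
H\le\max(1,1/\alpha);
\end{equation}
see \cite[Chapter 7]{ST94} and \cite{S16}. For $\alpha\ne1$ the cases of equality are known. If $\alpha>1$, the process has finite mean and is a random straight line, $X_t=tX_1$; see Vervaat \cite{V85}. If $\alpha<1$, it is a stable L\'evy process. This was proved by Samorodnitsky and Taqqu \cite{ST90}, who answered a question of Kasahara {\it et al} \cite{KMV88}. For $\alpha=1$, both the random line and the symmetric Cauchy process attain the bound, and so do their independent sums. The local time processes of Cohen and Samorodnitsky \cite{CS06} and of Dombry and Guillotin-Plantard \cite{DG09} supply further examples when their index of stability is $1$. To our knowledge, no description of the whole class has been available, even in the symmetric case.

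We give such a description here. For a step function $\phi$ with bounded support write $X(\phi)=\int\phi\,dX$, which is a finite linear combination of increments. We prove that the symmetric $1$-stable $1$-sssi processes are exactly those given by
\begin{equation}\label{1.3}
\E e^{iX(\phi)}=\exp\bigg\{-2\int_\R\phi(x)\,dx\int{\rm sgn}\bigg(\int_\R\phi(x+y)\,\xi(dy)\bigg)Q(d\xi)\bigg\},
\end{equation}
where $Q$ is a {\it self-similar Palm measure}. Informally, $Q$ is a multiple of the law of a random measure $\xi$ whose origin is a typical point of its mass and whose law, after normalization, is unchanged by magnification. The process determines $Q$. In the absence of symmetry there are two such measures, one for each sign. They need not have equal masses, but their total codimensions must agree. This condition explains why a skewed Cauchy process is not self-similar while a skewed random line is.

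Random measures of this kind are familiar in fractal geometry. The combination of the Palm property with scale invariance goes back to Z\"ahle \cite{Z88}. It was developed by M\"orters and Preiss \cite{MP98} and, with random normalizations, by Hochman \cite{H10}. Our formulation of the Palm property is a normalized version of the mass-stationarity of Last and Thorisson \cite{LT09}, which builds on Mecke \cite{M67}. The first step of the classification is an equality case of the triangle inequality, as in the argument of \cite{ST90}. For $\alpha<1$ that step forces independent increments. For $\alpha=1$ it only forces the spectral functions to be monotone. These functions need not be absolutely continuous, and we classify them through their derivatives in the space of measures.

Section 2 treats self-similar Palm measures, their dimension and their ergodic decomposition. The classification is proved in section 3. In section 4 we show that each process in the class is the sum of a L\'evy process and an independent continuous process, and that its variation along $n$ equal steps grows like a multiple of the codimension times $\log n$. Section 5 gives explicit indecomposable examples of every intermediate dimension.

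\section{Self-similar Palm measures}

By an {\it interval} we mean a set $I=(a,b]$ with $-\infty<a<b<\infty$, and $|I|$ is its length. Let $B_r=(-r,r)$ and let $\lambda$ be Lebesgue measure. For a Radon measure $\xi$ on $\R$, let $\xi_x$ and $D_r\xi$ be its images under $y\mapsto y+x$ and $y\mapsto ry$. Write $\xi(\phi)=\int\phi\,d\xi$ and, when the denominators are positive,
\[
\xi^I=\xi(\cdot\cap I)/\xi(I),\qquad \xi^*=\xi/\xi(B_1).
\]
The symbol $\xi_x^I$ stands for $(\xi_x)^I$. Let $P(I)$ be the set of probability measures on $I$. Let $M$ be the set of Radon measures $\xi$ with $0\in{\rm supp}\,\xi$ and $\xi(B_1)=1$, equipped with the vague topology. Both are standard Borel spaces. The maps $S_r\xi=(D_r\xi)^*$, $r>0$, form a Borel action of the multiplicative group $(0,\infty)$ on $M$. If $0\in{\rm supp}\,\xi$ and $n\ge1$, let $\pi_n\xi\in M$ be the restriction of $\xi^*$ to $B_n$.

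Given a finite measure $Q$ on $M$, with total mass $|Q|$, define a finite measure $\Gamma_I$ on $P(I)$ by
\begin{equation}\label{2.1}
\int G(\eta)\,\Gamma_I(d\eta)=\int_Idx\int_MG(\xi_x^I)\,Q(d\xi).
\end{equation}
Here $\xi_x(I)>0$ for every interior point $x$ of $I$. We call $Q$ a {\it self-similar Palm measure} (SP-measure) if it is invariant under every $S_r$ and
\begin{equation}\label{2.2}
\int_Idx\int_MG(x,\xi_x^I)\,Q(d\xi)=\int\Gamma_I(d\eta)\int_IG(x,\eta)\,\eta(dx)
\end{equation}
for all intervals $I$ and all Borel functions $G\ge0$. In particular,
\begin{equation}\label{2.3}
\int\eta(A)\,\Gamma_I(d\eta)=|Q|\lambda(A),\quad A\subset I\ \mbox{Borel}.
\end{equation}
The SP-measures form a convex cone. Two examples are the unit mass $Q^0$ at $\delta_0$ and the unit mass $Q^1$ at $\lambda/2$.

A family of finite measures $\Gamma_I$ on $P(I)$, indexed by all intervals, is called {\it coherent} if
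\begin{equation}\label{2.4}
\int G(\eta)\,\Gamma_I(d\eta)=\int\eta(I)G(\eta^I)\,\Gamma_J(d\eta),\quad I\subset J,
\end{equation}
and
\begin{equation}\label{2.5}
\int G(\eta)\,\Gamma_{rI+s}(d\eta)=r\int G((D_r\eta)_s)\,\Gamma_I(d\eta),\quad r>0,\ s\in\R,
\end{equation}
for all Borel $G\ge0$. The last integrand in (\ref{2.4}) is zero when $\eta(I)=0$.

\begin{lemma}\label{l2.1}
Formula (\ref{2.1}) defines a bijection from SP-measures to coherent families.
\end{lemma}

{\it Proof.} For any finite measure $Q$ on $M$, let $C_I[Q]$ be the image of $dx\,Q(d\xi)$ on $I\times M$ under $(x,\xi)\mapsto(x,\xi_x^I)$. Since $(S_r\xi)_{rx}^{rI}=D_r(\xi_x^I)$, we have
\begin{equation}\label{2.6}
\int G\,dC_{rI+s}[S_rQ]=r\int G(rx+s,(D_r\eta)_s)\,C_I[Q](dx,d\eta).
\end{equation}
For an SP-measure this gives (\ref{2.5}). To get (\ref{2.4}), apply (\ref{2.2}) on $J$ to the function $1_I(x)G(\eta^I)$.

Conversely, let $(\Gamma_I)$ be coherent and put $C_I(dx,d\eta)=\eta(dx)\Gamma_I(d\eta)$. We must find a unique scale invariant $Q$ with $C_I[Q]=C_I$ for all $I$. By (\ref{2.4}),
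\begin{equation}\label{2.7}
\int G\,dC_I=\int1_I(x)G(x,\eta^I)\,C_J(dx,d\eta),\quad I\subset J.
\end{equation}
Note that $x\in{\rm supp}\,\eta$ for $C_J$-almost all $(x,\eta)$. For a bounded Borel set $A\subset\R$ and a Borel set $F\subset M$, choose $J\supset A+B_n$ and set
\[
K_n(A\times F)=C_J\{(x,\eta):x\in A,\ \pi_n(\eta_{-x})\in F\}.
\]
By (\ref{2.7}) the choice of $J$ is immaterial, so this defines a measure on $\R\times M$. By (\ref{2.5}), the Radon measure $K_n(\cdot\times F)$ is translation invariant. Thus $K_n=\lambda\times Q_n$ for a finite measure $Q_n$ on $M$. Since $Q_n$ is the image of $Q_{n+1}$ under $\pi_n$, Kolmogorov's theorem gives a unique $Q$ on $M$ whose image under $\pi_n$ is $Q_n$ for every $n$.

Take $n>|I|$ and $J\supset I+B_n$. For $x\in I$ we have $\eta^I=(\pi_n(\eta_{-x}))_x^I$, so (\ref{2.7}) yields $C_I=C_I[Q]$. If $Q'$ also satisfies $C_J[Q']=C_J$ for all $J$, the definition of $K_n$ shows that its image under $\pi_n$ is $Q_n$. Hence $Q'=Q$. By (\ref{2.5}) and (\ref{2.6}) we may take $Q'=S_rQ$, so $Q$ is scale invariant. \qed

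\begin{lemma}\label{l2.2}
Let $Q$ be an SP-measure. There is a number $\dim(Q)\in[0,|Q|]$ such that
\begin{equation}\label{2.8}
\int_M\log\xi(B_r)\,Q(d\xi)=\dim(Q)\log r,\quad r>0.
\end{equation}
The function $\log\xi_x(I)$ is integrable for $dx\,Q(d\xi)$ on $I\times M$, and $g_I(x):=\int\log\xi_x(I)\,Q(d\xi)$ satisfies
\begin{equation}\label{2.9}
g_{rI+s}(rx+s)=g_I(x)+\dim(Q)\log r
\end{equation}
at interior points $x$ of $I$. Put $\kappa(Q)=|Q|-\dim(Q)$. If $I=(0,1]$ and $I_k=((k-1)/n,k/n]$, then
\begin{equation}\label{2.10}
\int\sum_{k=1}^n\eta(I_k)\log(n\eta(I_k))\,\Gamma_I(d\eta)=\kappa(Q)\log n.
\end{equation}
Finally, $\dim(Q)=0$ if and only if $Q=|Q|Q^0$, and $\kappa(Q)=0$ if and only if $Q=|Q|Q^1$.
\end{lemma}

{\it Proof.} Let $J=(0,5]$ and $K=(2,3]$. For $x\in K$ we have $K\subset x+B_1$ and $x+B_2\subset J$, so $\xi(B_2)\le1/\xi_x^J(K)$. By (\ref{2.2}),
\[
\int_M\xi(B_2)\,Q(d\xi)\le\int_Kdx\int_M\frac{Q(d\xi)}{\xi_x^J(K)}=\Gamma_J\{\eta(K)>0\}\le5|Q|.
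\]
Thus $\log\xi(B_2)$ is integrable. We also have
\[
\xi(B_{rs})=\xi(B_r)\,(S_{1/r}\xi)(B_s).
\]
Scale invariance now shows that $\log\xi(B_r)$ is integrable when $r$ is an integer power of $2$, and monotonicity extends this to all $r$. The integral is a non-decreasing additive function of $\log r$. This proves (\ref{2.8}) with $\dim(Q)\ge0$.

If $x\in I$ is at distance $\rho>0$ from the nearer endpoint, then $\xi(B_\rho)\le\xi_x(I)\le\xi(B_{|I|})$. For fixed $r$ the function $\log\xi(B_r)$ does not change sign, so
\[
\int_M|\log\xi_x(I)|\,Q(d\xi)\le\dim(Q)\big(|\log\rho|+|\log|I||\big).
\]
The right side is integrable in $x$. Equation (\ref{2.9}) follows from $\xi_{rx+s}(rI+s)=\xi(B_r)(S_{1/r}\xi)_x(I)$. For $I=(0,1]$, equations (\ref{2.2}) and (\ref{2.9}) give
\[
\int\sum_k\eta(I_k)\log\eta(I_k)\,\Gamma_I(d\eta)=\sum_k\int_{I_k}(g_{I_k}-g_I)\,dx=-\dim(Q)\log n,
\]
which is (\ref{2.10}).

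By Jensen's inequality, the integrand in (\ref{2.10}) is non-negative and vanishes only if $\eta(I_k)=1/n$ for all $k$. Hence $\kappa(Q)\ge0$. If $\kappa(Q)=0$, then $\Gamma_I$ is concentrated at $\lambda^I$, and (\ref{2.5}) and Lemma \ref{l2.1} give $Q=|Q|Q^1$. If $\dim(Q)=0$, then $Q$-almost every $\xi$ has $\xi(B_r)=1$ for all rational $r>0$, so $\xi=\delta_0$. The converse statements are immediate from (\ref{2.8}). \qed

We call $\kappa(Q)$ the {\it total codimension} of $Q$. The next result justifies this name and reduces SP-measures to ergodic ones. The corresponding statements for fractal distributions are due to Hochman \cite{H10}. We give a direct proof for condition (\ref{2.2}), using Mautner's contraction argument.

\begin{theorem}\label{t2.1}
Let $Q$ be a probability SP-measure. Its restriction to any Borel set invariant under all $S_r$ is an SP-measure, and so is almost every ergodic component of $Q$. If $Q$ is ergodic, then
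\begin{equation}\label{2.11}
\lim_{r\to0}\frac{\log\xi(B_r)}{\log r}=\dim(Q)\quad\mbox{for $Q$-almost every }\xi.
\end{equation}
\end{theorem}

{\it Proof.} Choose $\xi$ with law $Q$ and, independently, $x$ uniformly in $I$. Then choose $y$ with conditional law $\xi_x^I$ and put $\xi'=(\xi_{x-y})^*\in M$. We claim that
\begin{equation}\label{2.12}
(y,\xi')\stackrel{d}{=}(x,\xi).
\end{equation}
Let $J\supset I+B_n$ and $\eta=\xi_x^J$. By (\ref{2.2}) on $J$, the conditional law of $x$ given $\eta$ is $\eta^I$. This is also the conditional law of $y$. Therefore $(y,\pi_n(\eta_{-y}))=(y,\pi_n\xi')$ has the law of $(x,\pi_n(\eta_{-x}))=(x,\pi_n\xi)$. Since $n$ is arbitrary, (\ref{2.12}) follows.

Let $A$ be an invariant Borel set and put $\Delta=\E|1_A(\xi)-1_A(\xi')|$. Replacing $I$ by $rI+s$ replaces $(\xi,\xi')$ in law by $(S_r\xi,S_r\xi')$, so $\Delta$ does not depend on $I$. For bounded continuous $F$ on $M$, (\ref{2.12}) gives
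\[
\Delta\le2\int|1_A-F|\,dQ+\E|F(\xi)-F(\xi')|.
\]
The probability that $\xi$ charges $\{-r,r\}$ does not depend on $r$, so it is zero by Fubini's theorem. For a measure $\xi$ that does not charge $\{-1,1\}$, we have $(\xi_s)^*\to\xi$ as $s\to0$. As $|x-y|\le|I|$, the last expectation tends to zero with $|I|$. Bounded continuous functions are dense in $L^1(Q)$, so $\Delta=0$.

Since $(\xi')_y^I=\xi_x^I$, we now obtain from (\ref{2.12}), for bounded Borel $G$,
\[
\E[1_A(\xi)G(x,\xi_x^I)]=\E[1_A(\xi')G(y,\xi_x^I)]=\E[1_A(\xi)G(y,\xi_x^I)].
\]
In other words $\int_AF_{I,G}\,dQ=0$, where
\begin{equation}\label{2.13}
F_{I,G}(\xi)=\int_I\bigg[G(x,\xi_x^I)-\int_IG(y,\xi_x^I)\,\xi_x^I(dy)\bigg]dx.
\end{equation}
Condition (\ref{2.2}) says precisely that these bounded functions have integral zero. So the restriction of $Q$ to $A$ is an SP-measure. Moreover, each $F_{I,G}$ has conditional expectation zero given the invariant sets, and hence has integral zero under almost every ergodic component. For a scale invariant measure it suffices, by (\ref{2.6}), to check (\ref{2.2}) for $I=(0,1]$ and a countable measure-determining class of functions $G$. Thus almost every ergodic component is an SP-measure.

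Finally, $\log\xi(B_{e^{-n}})=\sum_{k=0}^{n-1}\log(S_{e^k}\xi)(B_{1/e})$. Birkhoff's theorem and monotonicity in $r$ show that the limit in (\ref{2.11}) exists almost everywhere and has mean $\dim(Q)$. It is invariant under all $S_r$, so it is constant when $Q$ is ergodic. \qed

\section{The classification}

Let $\omega(u)=|u|+\frac{2i}{\pi}u\log|u|$ for $u\in\R$, with $\omega(0)=0$. Then
\begin{equation}\label{3.1}
\omega(cu)=c\,\omega(u)+\frac{2i}{\pi}\,u\,c\log c,\quad c>0.
\end{equation}
We use the following standard representation; see \cite[Section 2.3]{ST94} and \cite[Section 14]{Sa99}. A random vector $Y$ in $\R^n$ is $1$-stable if and only if
\begin{equation}\label{3.2}
\E e^{i\langle a,Y\rangle}=\exp\bigg\{-\int\omega(\langle a,s\rangle)\,\Sigma(ds)+i\langle a,m\rangle\bigg\},\quad a\in\R^n,
\end{equation}
for some $m\in\R^n$ and a finite measure $\Sigma$ on the sphere $\{s:\sum_k|s_k|=1\}$. Every such pair occurs. The L\'evy measure of $Y$ is the image of $\frac2\pi r^{-2}dr\,\Sigma(ds)$ under $(r,s)\mapsto rs$, $r>0$. In particular, the {\it spectral measure} $\Sigma$ is unique.

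A {\it step function} is a finite real linear combination of indicators of intervals. The law of a $1$-stable process $X$ with $X_0=0$ is described by its {\it exponent} $\Psi$, where $\E e^{iX(\phi)}=e^{-\Psi(\phi)}$ and the logarithm is chosen as in (\ref{3.2}). The process is $1$-sssi if and only if
\begin{equation}\label{3.3}
\Psi\big(\phi((\cdot-s)/r)\big)=\Psi(r\phi),\quad r>0,\ s\in\R,
\end{equation}
for all step functions $\phi$. For an SP-measure $Q$ and a step function $\phi$ vanishing outside $I$, define
\begin{equation}\label{3.4}
\Psi_Q(\phi)=\int\omega(\eta(\phi))\,\Gamma_I(d\eta)+\frac{2i}{\pi}\int_I\phi(x)g_I(x)\,dx.
\end{equation}
This expression is additive and positively homogeneous in $Q$.

\begin{lemma}\label{l3.1}
The right side of (\ref{3.4}) does not depend on $I$. It is the exponent of a $1$-stable process $X^Q$ which has stationary increments and is continuous in probability. Furthermore,
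\begin{equation}\label{3.5}
\Psi_Q(r\phi)-\Psi_Q(\phi(\cdot/r))=\frac{2i}{\pi}\,\kappa(Q)\lambda(\phi)\,r\log r,\quad r>0.
\end{equation}
\end{lemma}

{\it Proof.} Let $J\supset I$. Since $\eta(\phi)=\eta(I)\eta^I(\phi)$, equation (\ref{3.1}) gives
\begin{equation}\label{3.6}
\omega(\eta(\phi))=\eta(I)\,\omega(\eta^I(\phi))+\frac{2i}{\pi}\,\eta(\phi)\log\eta(I),\quad\eta\in P(J),
\end{equation}
where all terms vanish if $\eta(I)=0$. By (\ref{2.2}),
\[
\int\eta(\phi)\log\eta(I)\,\Gamma_J(d\eta)=\int_I\phi\,(g_I-g_J)\,dx.
\]
Integrating (\ref{3.6}) against $\Gamma_J$ and using (\ref{2.4}), we see that $I$ and $J$ give the same value in (\ref{3.4}).

On the step functions subordinate to a fixed partition $I_1,\dots,I_n$ of $I$, the function $e^{-\Psi_Q}$ has the form (\ref{3.2}), with $\Sigma$ the image of $\Gamma_I$ under $\eta\mapsto(\eta(I_k))_k$. These $1$-stable laws are consistent, so $X^Q$ exists. Translation invariance of $\Psi_Q$ follows from (\ref{2.5}) and (\ref{2.9}). The same two equations give
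\begin{equation}\label{3.7}
\Psi_Q(\phi(\cdot/r))=r\Psi_Q(\phi)+\frac{2i}{\pi}\dim(Q)\lambda(\phi)\,r\log r.
\end{equation}
This tends to zero with $r$, so $X^Q$ is continuous in probability. On the other hand, (\ref{3.1}) and (\ref{2.3}) give
\begin{equation}\label{3.8}
\Psi_Q(r\phi)=r\Psi_Q(\phi)+\frac{2i}{\pi}\,|Q|\lambda(\phi)\,r\log r.
\end{equation}
Subtraction yields (\ref{3.5}). \qed

For the two basic SP-measures, direct computation gives
\begin{equation}\label{3.9}
\Psi_{Q^0}(\phi)=\int_\R\omega(\phi(x))\,dx,\qquad
\Psi_{Q^1}(\phi)=\omega(\lambda(\phi))-\frac{2i}{\pi}\lambda(\phi)\log2.
\end{equation}
Thus $X^{Q^0}$ is a $1$-stable L\'evy process without negative jumps, and $X^{Q^1}$ is a random straight line.

\begin{lemma}\label{l3.2}
Let $\Psi$ be the exponent of a $1$-stable $1$-sssi process $X$. For every interval $I$ there are unique finite measures $\Gamma_I^+$ and $\Gamma_I^-$ on $P(I)$ such that, for step functions $\phi$ vanishing outside $I$,
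\begin{equation}\label{3.10}
\Psi(\phi)=\int\omega(\eta(\phi))\,\Gamma_I^+(d\eta)+\int\omega(-\eta(\phi))\,\Gamma_I^-(d\eta)+i\ell_I(\phi)
\end{equation}
with a real linear functional $\ell_I$. Both families $(\Gamma_I^\pm)$ are coherent.
\end{lemma}

{\it Proof.} Let $c_\pm$ be the masses that the spectral measure of $X_1$ gives to $\pm1$. Fix a partition $I_1,\dots,I_n$ of $I=(a,b]$ into intervals, and let $\Sigma$ be the spectral measure of $(X(1_{I_k}))_k$. The increment of $X$ over an interval $J$ has the law of $|J|X_1$. Comparing one-dimensional spectral measures by means of (\ref{3.1}), we get
\begin{equation}\label{3.11}
\int s_k^\pm\,\Sigma(ds)=c_\pm|I_k|,\qquad\int\Big(\sum_ks_k\Big)^\pm\Sigma(ds)=c_\pm|I|,
\end{equation}
where $u^\pm=\max(\pm u,0)$. Consequently
\[
\int\Big(\sum_k|s_k|-\Big|\sum_ks_k\Big|\Big)\Sigma(ds)=0.
\]
So $\Sigma$ is carried by $\Delta_n\cup(-\Delta_n)$, where $\Delta_n$ is the simplex of probability vectors. Let $\Sigma^+$ be its restriction to $\Delta_n$, and let $\Sigma^-$ be the reflection of its restriction to $-\Delta_n$. By (\ref{3.11}), $\Sigma^\pm$ has mass $c_\pm|I|$ and $\int s_k\,d\Sigma^\pm=c_\pm|I_k|$.

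Adding two adjacent coordinates maps $\Delta_n$ into $\Delta_{n-1}$. By uniqueness of spectral measures, the measures $\Sigma^\pm$ are therefore consistent under refinement of the partition. If $c_+>0$, the normalized measures $\Sigma^+$ are the laws of the increments of a process $\{F(t):a\le t\le b\}$ with
\[
F(a)=0,\qquad F(b)=1,\qquad\E F(t)=(t-a)/|I|.
\]
These increments are non-negative. For $a\le t<b$, the infimum of $F(q)$ over rational $q\in(t,b)$ is almost surely at least $F(t)$ and has the same mean. Hence $F$ has a non-decreasing right continuous modification, which is the distribution function of a random element of $P(I)$. Let $\Gamma_I^+$ be $c_+|I|$ times the law of that element. If $c_+=0$, put $\Gamma_I^+=0$. Define $\Gamma_I^-$ in the same way. Then (\ref{3.10}) holds by (\ref{3.2}).

In any representation (\ref{3.10}), the image of $\Gamma_I^\pm$ under $\eta\mapsto(\eta(I_k))_k$ must be $\Sigma^\pm$. These images determine $\Gamma_I^\pm$, which proves uniqueness.

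If $I\subset J$, substitute (\ref{3.6}) for $\phi$ and $-\phi$ into the representation on $J$. The result is a representation on $I$, and uniqueness gives (\ref{2.4}). Next, express the left side of (\ref{3.3}) by the representation on $rI+s$ and the right side by the one on $I$. By (\ref{3.1}), $\omega(ru)-r\omega(u)$ is purely imaginary and linear in $u$. So uniqueness also gives (\ref{2.5}). \qed

\begin{theorem}\label{t3.1}
A process $X$ with $X_0=0$ is $1$-stable and $1$-sssi if and only if
\begin{equation}\label{3.12}
\E e^{iX(\phi)}=\exp\big\{-\Psi_{Q_+}(\phi)-\Psi_{Q_-}(-\phi)+ib\lambda(\phi)\big\}
\end{equation}
for all step functions $\phi$, where $b\in\R$ and $Q_+,Q_-$ are SP-measures satisfying
\begin{equation}\label{3.13}
\kappa(Q_+)=\kappa(Q_-).
\end{equation}
Every such triple $(Q_+,Q_-,b)$ occurs, and it is uniquely determined by the law of $X$. The process is strictly stable if and only if $|Q_+|=|Q_-|$. It is symmetric if and only if $Q_+=Q_-$ and $b=0$. In that case (\ref{3.12}) becomes (\ref{1.3}) with $Q=Q_+$.
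\end{theorem}

{\it Proof.} For any SP-measures $Q_\pm$, formula (\ref{3.12}) gives the law of
\begin{equation}\label{3.14}
X_t=X_t^{Q_+}-X_t^{Q_-}+bt,
\end{equation}
where the two processes on the right are independent. This process is $1$-stable and has stationary increments. By (\ref{3.5}), it satisfies (\ref{3.3}) exactly when (\ref{3.13}) holds.

Conversely, let $X$ be $1$-stable and $1$-sssi with exponent $\Psi$. By Lemmas \ref{l3.2} and \ref{l2.1}, the families $(\Gamma_I^\pm)$ come from SP-measures $Q_\pm$. Comparing (\ref{3.4}) with (\ref{3.10}), we find
\[
\Psi(\phi)-\Psi_{Q_+}(\phi)-\Psi_{Q_-}(-\phi)=-i\ell(\phi)
\]
for a real linear functional $\ell$ on all step functions. The left side is translation invariant, so $t\mapsto\ell(1_{(0,t]})$ is additive on $(0,\infty)$. It tends to zero as $t\to0$, by (\ref{3.3}) and (\ref{3.7}). Hence $\ell=b\lambda$ for a constant $b$. This proves (\ref{3.12}), and (\ref{3.13}) follows from the first paragraph. Any representation (\ref{3.12}) yields one of the form (\ref{3.10}), so the same two lemmas give uniqueness of $Q_\pm$, and then of $b$.

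Strict stability means that $\Psi(r\phi)=r\Psi(\phi)$ for all $r>0$. By (\ref{3.8}) this is equivalent to $|Q_+|=|Q_-|$. The triple of $-X$ is $(Q_-,Q_+,-b)$, which gives the criterion for symmetry. In the symmetric case, (\ref{2.2}) gives
\[
\Psi(\phi)=2\int|\eta(\phi)|\,\Gamma_I(d\eta)=2\int_I\phi(x)\,dx\int_M{\rm sgn}(\xi_x(\phi))\,Q(d\xi),
\]
with ${\rm sgn}\,0=0$. This is (\ref{1.3}). \qed

We write $\kappa(X)$ for the common value in (\ref{3.13}). A non-zero symmetric $1$-stable $1$-sssi process $X$ is called {\it indecomposable} if, whenever $X$ is equal in law to a sum of two independent symmetric $1$-stable $1$-sssi processes, each summand has the law of a constant multiple of $X$.

\begin{corollary}\label{c3.1}
(i) A $1$-stable $1$-sssi process $X$ is a random straight line if and only if $\kappa(X)=0$. This is always the case when $X_1$ is totally skewed.

(ii) A non-zero process given by (\ref{1.3}) is indecomposable if and only if $Q/|Q|$ is ergodic. The exponent of every symmetric $1$-stable $1$-sssi process is an integral of exponents of indecomposable ones, with respect to a unique finite measure on the set of ergodic probability SP-measures.
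\end{corollary}

{\it Proof.} By (\ref{3.9}) and uniqueness, the random lines are the processes for which both $Q_+$ and $Q_-$ are multiples of $Q^1$. By Lemma \ref{l2.2} this means $\kappa(X)=0$. If $X_1$ is totally skewed, one of the masses $|Q_\pm|=c_\pm$ vanishes, and then $\kappa(X)=0$. This proves (i).

For symmetric processes, independent sums correspond to sums of SP-measures, and $cX$ corresponds to $|c|Q$. An invariant measure dominated by an ergodic one is proportional to it. A non-ergodic $Q$ splits into two non-zero mutually singular SP-measures by Theorem \ref{t2.1}. This proves the first assertion of (ii). The second follows from Theorem \ref{t2.1}, the linearity of the exponent in $Q$, and uniqueness of the ergodic decomposition. \qed

\section{Sample paths}

We now identify the jumps of the processes in Theorem \ref{t3.1} and give a pathwise meaning to $\kappa(X)$. The continuity proof uses the conditionally subgaussian series method of Marcus and Pisier \cite{MP84}.

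\begin{lemma}\label{l4.1}
If $Q$ is an SP-measure with $Q\{\delta_0\}=0$, then $X^Q$ has a continuous modification.
\end{lemma}

{\it Proof.} The ratio $\xi\{0\}/\xi(B_r)=(S_{1/r}\xi)\{0\}$ has the same distribution under $Q$ for every $r$, and its limit as $r\to0$ is $0$ or $1$. So, almost everywhere, the ratio is $0$ or $1$ for all rational $r$. It follows that $\xi\{0\}>0$ only if $\xi=\delta_0$, up to a null set. Let $I=(0,1]$. Taking $G(x,\eta)=\eta\{x\}$ in (\ref{2.2}), we conclude that $\Gamma_I$-almost every $\eta$ has no atoms.

Let $(r_j,\eta_j)$ be the points of a Poisson measure on $(0,\infty)\times P(I)$ with intensity $\frac4\pi r^{-2}dr\,\Gamma_I(d\eta)$, and let $\epsilon_j$ be independent symmetric signs. Since $\sum_jr_j^2<\infty$ almost surely, we may define
\[
Z_t=\sum_j\epsilon_jr_j\eta_j(0,t],\qquad A(t)=t+\sum_jr_j^2\eta_j(0,t],\qquad0\le t\le1.
\]
The exponential formula and the identity $\int_0^\infty(1-\cos ru)r^{-2}dr=\pi|u|/2$ show that $Z$ has exponent $2\int|\eta(\phi)|\,\Gamma_I(d\eta)$. So $Z$ has the law of the difference of two independent copies of $X^Q$ on $[0,1]$.

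The function $A$ is almost surely continuous and strictly increasing. Conditionally on the Poisson points, for $s<t$,
\[
\E_\epsilon|Z_t-Z_s|^4\le3\Big(\sum_jr_j^2\eta_j(s,t]^2\Big)^2\le3(A(t)-A(s))^2.
\]
By Kolmogorov's criterion in the time scale $A$, the process $Z$ is almost surely uniformly continuous on $D=\mathbb{Q}\cap[0,1]$. Fubini's theorem then provides a deterministic function $m$ on $D$ such that $X^Q-m$ is almost surely uniformly continuous on $D$. As $X^Q$ is uniformly continuous in probability, $m$ is uniformly continuous. Thus $X^Q$ itself is almost surely uniformly continuous on $D$, and its continuous extension is a modification on $[0,1]$. Stationarity of the increments gives the result on $\R$. \qed

\begin{theorem}\label{t4.1}
Let $X$ be given by (\ref{3.12}) and put $a_\pm=Q_\pm\{\delta_0\}$. Then $X$ is equal in law to the sum of a continuous process and an independent L\'evy process with L\'evy measure
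\[
\frac2\pi\big(a_+1_{\{u>0\}}+a_-1_{\{u<0\}}\big)u^{-2}du.
\]
In particular, $X$ has a c\`adl\`ag modification. It has a continuous modification if and only if $a_+=a_-=0$.
\end{theorem}

{\it Proof.} Write $Q_\pm=a_\pm Q^0+Q'_\pm$. The conditions defining SP-measures are linear, so $Q'_\pm$ are SP-measures, and they do not charge $\delta_0$. The decomposition follows from (\ref{3.14}), (\ref{3.9}) and Lemma \ref{l4.1}. If $a_++a_->0$, the sum almost surely has jumps in $(0,1)$. Its restriction to the rationals of $[0,1]$ is then not uniformly continuous, which excludes a continuous modification. \qed

\begin{theorem}\label{t4.2}
Let $X$ be a $1$-stable $1$-sssi process. Then the random variables
\[
\sum_{k=1}^n|X_{k/n}-X_{(k-1)/n}|-\frac4\pi\,\kappa(X)\log n,\quad n\ge1,
\]
form a tight sequence.
\end{theorem}

{\it Proof.} Let $I$ and $I_k$ be as in (\ref{2.10}), and put $Y_k=nX(1_{I_k})$. Let $N_\pm$ be independent Poisson measures with intensities $\frac2\pi r^{-2}dr\,\Gamma_I^\pm(d\eta)$. The L\'evy measure of $(Y_k)_k$ is the sum of the images of these intensities under $(r,\eta)\mapsto\pm(rn\eta(I_k))_k$. We may therefore realize this vector as
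\[
Y_k=U_k^+-U_k^-+R_k,\qquad U_k^\pm=\int rn\eta(I_k)1_{\{rn\eta(I_k)>1\}}\,N_\pm(dr,d\eta),
\]
where $R_k$ is a constant plus the compensated sum of the remaining terms. For each $k$ this is the L\'evy--It\^o decomposition of a variable with the law of $X_1$. So the law of $(U_k^+,U_k^-,R_k)$ depends on neither $k$ nor $n$, and $R_k$ is integrable. For $u\ge1$,
\[
\P\{U_k^\pm>u\}\le u^{-1}\E\min(U_k^\pm,u)\le\frac2\pi|Q_\pm|\,\frac{1+\log u}{u}.
\]
Since $U_k^+$ and $U_k^-$ are independent, their minimum is integrable. Also,
\[
\big||Y_k|-U_k^+-U_k^-\big|\le|R_k|+2\min(U_k^+,U_k^-).
\]
Hence $n^{-1}\sum_k(|Y_k|-U_k^+-U_k^-)$ is bounded in $L^1$. It remains to show that $n^{-1}\sum_kU_k^\pm-\frac2\pi\kappa(Q_\pm)\log n$ is tight.

We have $n^{-1}\sum_kU_k^\pm=\int h_n\,dN_\pm$, where
\[
0\le h_n(r,\eta)=r\sum_k\eta(I_k)1_{\{rn\eta(I_k)>1\}}\le r.
\]
The points with $r>1$ contribute at most $\int r1_{\{r>1\}}\,dN_\pm$, which is finite and does not depend on $n$. The contribution of the points with $r\le1$ has variance at most $\frac2\pi|Q_\pm|$ and mean
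\[
\frac2\pi\int\sum_k\eta(I_k)\log^+(n\eta(I_k))\,\Gamma_I^\pm(d\eta).
\]
Since $0\le u\log^-(nu)\le1/(en)$ for $u>0$, equation (\ref{2.10}) shows that this mean differs from $\frac2\pi\kappa(Q_\pm)\log n$ by at most $2|Q_\pm|/(\pi e)$. \qed

The proof also interprets (\ref{3.13}). The upward and downward parts of the variation diverge at the logarithmic rates $\frac2\pi\kappa(Q_+)$ and $\frac2\pi\kappa(Q_-)$, and self-similarity requires these rates to be equal.

\section{Examples from Bernoulli measures}

By Lemma \ref{l2.2}, the only probability SP-measures of dimension $0$ and $1$ are $Q^0$ and $Q^1$. In (\ref{1.3}) they give the Cauchy process and the random line. To fill in the intermediate dimensions we magnify a Bernoulli measure around a typical point. This is a standard construction in the ergodic theory of fractals; see \cite{F08,H10}.

Fix an integer $p\ge2$ and a probability vector $w=(w_0,\dots,w_{p-1})$ with positive entries. Let $h(w)=-\sum_iw_i\log w_i$. Let $a=(a_k)_{k\in\mathbb{Z}}$ be independent digits with law $w$, and put
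\[
u_n=\sum_{k\ge1}a_{k-n}p^{-k},\quad n\ge0.
\]
All $u_n$ have the same law $\nu$, which has no atoms and has support $[0,1]$. Define $\zeta_n=(D_{p^n}(\nu_{-u_n}))^*\in M$. Its support is $K_n=[-p^nu_n,p^n(1-u_n)]$.

Since $u_{n+1}=(a_{-n}+u_n)/p$, the sets $K_n$ increase, and almost surely their interiors exhaust $\R$. The restriction of $\nu$ to $[i/p,(i+1)/p]$ is $w_i$ times an affine copy of $\nu$. Thus the restriction of $\zeta_{n+1}$ to $K_n$ is a multiple of $\zeta_n$. It follows that, almost surely, there is $\zeta=\zeta(a)\in M$ such that, for every $m$,
\begin{equation}\label{5.1}
\pi_m\zeta_n=\pi_m\zeta\quad\mbox{for all large }n.
\end{equation}
Let $\tau$ be uniform on $[0,1)$ and independent of $a$, and let $Q_w$ be the law of $S_{p^\tau}\zeta$.

\begin{theorem}\label{t5.1}
The measure $Q_w$ is an ergodic probability SP-measure with $\dim(Q_w)=h(w)/\log p$. Consequently, for each $\delta\in(0,1)$ there is an indecomposable symmetric $1$-stable $1$-sssi process with continuous paths whose SP-measure has mass $1$ and dimension $\delta$.
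\end{theorem}

{\it Proof.} Let $\mu$ be any probability measure on $\R$. The substitution $s=x-u$ gives
\[
\int_Idx\int G(x,\mu_{x-u}^I)\,\mu(du)=\int_\R\mu_s(I)\,ds\int_IG(x,\mu_s^I)\,\mu_s^I(dx).
\]
So the law of $(\mu_{-u})^*$, where $u$ has law $\mu$, satisfies (\ref{2.2}). Taking $\mu=D_{rp^n}\nu$, we see that the law of $S_r\zeta_n$ satisfies (\ref{2.2}) for all $r$ and $n$. Each function (\ref{2.13}) is bounded and depends only on $\pi_m\xi$ for some $m$. By (\ref{5.1}) and bounded convergence, (\ref{2.2}) holds for the law of $S_r\zeta$, and hence for $Q_w$.

Let $(\sigma a)_k=a_{k+1}$. Then $u_{n+1}(\sigma a)=u_n(a)$, so $\zeta(\sigma a)=S_p\zeta(a)$. The flow $(S_{p^t})_{t\in\R}$ on $(M,Q_w)$ is therefore a factor of the suspension, with constant height $1$, of the Bernoulli shift. Hence $Q_w$ is invariant and ergodic.

By the strong law of large numbers, the $p$-adic interval of length $p^{-n}$ containing $u_0$ has $\nu$-measure $\exp\{-nh(w)+o(n)\}$ almost surely. The run of equal digits starting at position $n+1$ has length $o(n)$ almost surely, by the Borel--Cantelli lemma. So the distance from $u_0$ to the endpoints of that interval is at least $p^{-n-o(n)}$. It follows that
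\[
\lim_{r\to0}\frac{\log\nu(u_0+B_r)}{\log r}=\frac{h(w)}{\log p}.
\]
Near the origin $\zeta$ is a multiple of $\nu_{-u_0}$, so (\ref{2.11}) gives the value of $\dim(Q_w)$. Already for $p=2$ this value covers $(0,1)$. Since $\zeta$ has no atoms, the last assertion follows from Corollary \ref{c3.1} and Theorem \ref{t4.1}. \qed

These measures also give non-symmetric examples. Let $\delta=\dim(Q_w)\in(0,1)$ and take
\[
Q_+=(1-\delta)Q^0+\delta Q^1,\qquad Q_-=Q_w.
\]
Both measures have mass $1$ and total codimension $1-\delta$. By Theorem \ref{t3.1} they define a strictly $1$-stable $1$-sssi process. For a suitable $b$, each of its increments has a symmetric Cauchy law. Nevertheless, by Theorem \ref{t4.1}, its paths have upward jumps in every interval and no downward jumps.

\end{document}
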